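# Central Limit Theorem in Averaging Principle for Slow-Fast McKean-Vlasov SPDEs with Monotone Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of a slow-fast McKean-Vlasov SPDE around its averaged equation in the variational framework. The slow operator is only monotone, and may be quasilinear, degenerate and non-differentiable. We assume that the slow noise reaches the directions in which the fast variable acts, and that the fast equation responds linearly to small motions of the slow variable. Then $(X^\varepsilon-\bar X)/\sqrt\varepsilon$ converges to a conditionally Gaussian process, given by the Malliavin derivative of $\bar X$, and the laws of $X^\varepsilon$ and $\bar X$ are at Wasserstein distance $o(\sqrt\varepsilon)$. Neither assumption can be dropped. For semilinear fast equations both hold as soon as the two noise coefficients have dense range, so that no coefficient needs to be differentiable. The results apply to stochastic porous media, Stefan and $p$-Laplace equations.

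**Keywords:** SPDE; Distribution dependence; Averaging principle; Central limit theorem; Malliavin calculus; Porous media equation; $p$-Laplace equation.

## 1 Introduction

A McKean-Vlasov equation describes one member of a large interacting population, so its coefficients depend on the law of its own solution. When the state is a field that diffuses nonlinearly in a rapidly varying environment, one arrives at the slow-fast system

$$
\begin{cases}
dX^\varepsilon_t=\big[A_1(X^\varepsilon_t,\mathscr L_{X^\varepsilon_t})+f(X^\varepsilon_t,\mathscr L_{X^\varepsilon_t},Y^\varepsilon_t)\big]dt+B_1(X^\varepsilon_t,\mathscr L_{X^\varepsilon_t})\,dW^1_t,\\
dY^\varepsilon_t=\varepsilon^{-1}A_2(X^\varepsilon_t,\mathscr L_{X^\varepsilon_t},Y^\varepsilon_t)\,dt+\varepsilon^{-1/2}B_2(X^\varepsilon_t,\mathscr L_{X^\varepsilon_t},Y^\varepsilon_t)\,dW^2_t,\\
X^\varepsilon_0=x,\quad Y^\varepsilon_0=y.
\end{cases}\tag{1.1}
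$$

Here $W^1,W^2$ are independent cylindrical Wiener processes and $\mathscr L$ denotes the law.

The averaging principle states that $X^\varepsilon$ converges to the solution $\bar X$ of an equation without the fast variable. Hong, Li and Liu [10] proved it for monotone coefficients, with the bound $\mathbb E\sup_{t\le T}|X^\varepsilon_t-\bar X_t|^2\le C\varepsilon^{1/3}$. They noted that this might not be sharp, since regular semilinear equations have an error of order $\sqrt\varepsilon$ [5]. Behind any such bound lies the question of what the error actually is, that is, whether

$$Z^\varepsilon=(X^\varepsilon-\bar X)/\sqrt\varepsilon$$

has a limit.

In finite dimensions this problem goes back to Khasminskii [12]. Röckner and Xie [19] treated nondegenerate SDEs whose coefficients are $C^{1+\gamma}$ in the slow variable. McKean-Vlasov SDEs were treated by Hong, Li, Liu and Sun [11], with two derivatives in the state and with Lions derivatives in the measure, and by Li and Xie [13]. In infinite dimensions, normal deviations were obtained by Cerrai [6], Wang and Roberts [21], and Röckner, Xie and Yang [20]. These three works concern semilinear equations; [20] assumes additive nondegenerate noise and two derivatives in the slow variable.

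All these results define the limit by differentiating the averaged equation. A monotone operator need not have a derivative. The porous media and $p$-Laplace operators have a formal one, but it is degenerate and has rough coefficients, and the energy estimate does not bound $Z^\varepsilon$ in the space on which it acts. To our knowledge, no central limit theorem in averaging has been available for such equations, with or without distribution dependence.

In this paper we prove one for the class of slow operators in [10]. The limit is

$$Z_t=\int_0^tJ_{t,s}\,\Sigma(\bar X_s,\mathscr L_{\bar X_s})^{1/2}\,d\tilde W_s,$$

where $\Sigma$ is the Green-Kubo covariance, $\tilde W$ is a new Wiener process, and $J$ is the linear response of the averaged equation. We add two conditions to those of [10], and show that the theorem is false without either of them. In the porous media and $p$-Laplace models of Section 5, where the lower order terms are merely Lipschitz, both conditions hold if $B_1$ and $B_2$ have dense range.

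The proof rests on three observations.

1. Monotonicity makes $\bar X$ a Lipschitz function of a rotation of the noise, hence Malliavin differentiable. This produces $J$ without differentiating $A_1$.
2. The fast forcing can be approximated, with a small error on the scale $\sqrt\varepsilon$, by a Cameron-Martin shift of $W^1$. This shift is not small, but it is bounded and has small covariance, which suffices for a first order expansion.
3. The resulting perturbation can be approximated by tangents to flows preserving the Gaussian measure. It therefore does not change the law to first order, and no derivative in the measure is needed.

Several tools have known sources. Malliavin calculus for Lipschitz SDEs is due to Bouleau and Hirsch [3], and the description of the gradient through a second Wiener process to Feyel and de La Pradelle [8]. Section 4.6 adapts the chain rule of Ambrosio and Dal Maso [1], and our decomposition by conditional expectations is that of McLeish [15]. Noise was used to obtain a central limit theorem with irregular drift for the Euler scheme in [7], by other methods. Malliavin calculus based on differentiated equations appears in [4] for multiscale SDEs and in [16] for variational SPDEs.

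Section 2 states the hypotheses and results. Section 3 constructs the linear response, Section 4 proves the central limit theorem, and Section 5 contains examples and counterexamples.

## 2 Main Results

For $i=1,2$, let $V_i\subset H_i\subset V_i^*$ be a Gelfand triple with $V_i$ separable and reflexive, and let $W^i$ be cylindrical on a separable Hilbert space $U_i$. Fix $T>0$, $x\in H_1$, $y\in H_2$, and write $W=W^1$.

We use $\langle\cdot,\cdot\rangle$ for scalar products and dualities, and $|\cdot|$ for all Hilbert norms, including Hilbert-Schmidt norms. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and that of $L^2([0,T]\times\Omega)$ is $\|\cdot\|$. The $L^2$-Wasserstein distance is $\mathbb W$. For $z=(u,\mu)$ and $z'=(u',\mu')$ in $\mathcal Z=H_1\times\mathscr P_2(H_1)$, put

$$d(z,z')^2=|u-u'|^2+\mathbb W(\mu,\mu')^2,\qquad |z|^2=|u|^2+\mu(|\cdot|^2).$$

The first two hypotheses are those of [10], with $\kappa>2L^2$ relaxed to $2\kappa>L^2$.

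**Hypothesis 2.1.** The maps $f:\mathcal Z\times H_2\to H_1$ and $B_1:\mathcal Z\to L_2(U_1,H_1)$ are Lipschitz. There are $\alpha\ge2$ and $c,C>0$ such that, for $u,u'\in V_1$:

- **(A1)** $A_1:V_1\times\mathscr P_2(H_1)\to V_1^*$ is demicontinuous.
- **(A2)** $\langle A_1(z)-A_1(z'),u-u'\rangle\le Cd(z,z')^2$.
- **(A3)** $2\langle A_1(z),u\rangle+|B_1(z)|^2\le-c\|u\|_{V_1}^\alpha+C(1+|z|^2)$.
- **(A4)** $\|A_1(z)\|_{V_1^*}^{\alpha/(\alpha-1)}\le C(1+\|u\|_{V_1}^\alpha+|z|^2)$.

**Hypothesis 2.2.** The map $B_2:\mathcal Z\times H_2\to L_2(U_2,H_2)$ is Lipschitz, with constant $L$ in the last variable. There are $\beta>1$, $\kappa>L^2/2$ and $c,C>0$ such that, for $v,v'\in V_2$:

- **(H1)** $A_2:\mathcal Z\times V_2\to V_2^*$ is demicontinuous.
- **(H2)** $\langle A_2(z,v)-A_2(z',v'),v-v'\rangle\le-\kappa|v-v'|^2+Cd(z,z')^2$.
- **(H3)** $2\langle A_2(z,v),v\rangle+|B_2(z,v)|^2\le-c\|v\|_{V_2}^\beta+C(1+|v|^2+|z|^2)$.
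- **(H4)** $\|A_2(z,v)\|_{V_2^*}^{\beta/(\beta-1)}\le C(1+\|v\|_{V_2}^\beta+|z|^2)$.

Both are assumed throughout. By [10, Theorem 2.1], system (1.1) then has a unique variational solution.

Let $w$ be a two-sided cylindrical Wiener process on $U_2$, with expectation $\mathbb E_w$ and shifts $\vartheta_sw=w_{s+\cdot}-w_s$. Given a bounded measurable path $\mathbf z=(z_s)_{s\le0}$ in $\mathcal Z$, consider

$$dY_s=A_2(z_s,Y_s)\,ds+B_2(z_s,Y_s)\,dw_s.\tag{2.1}$$

The solutions started from $0$ at time $-n$ converge at time $0$, in $L^2$, to a random variable $\eta^{\mathbf z}$; see (4.1) and (4.2). For a constant path $z$, the process $\eta^z_s=\eta^z\circ\vartheta_s$ is the stationary solution of the frozen equation. Define

$$\bar f(z)=\mathbb E_wf(z,\eta^z),\qquad g=f-\bar f,\qquad\Sigma(z)=\int_{\mathbb R}\mathbb E_w\big[g(z,\eta^z_0)\otimes g(z,\eta^z_s)\big]ds.$$

The map $\bar f$ is Lipschitz, and $\Sigma(z)$ is nonnegative and of trace class (Sections 4.1 and 4.2). The averaged equation is

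$$d\bar X_t=\big[A_1(\bar z_t)+\bar f(\bar z_t)\big]dt+B_1(\bar z_t)\,dW_t,\qquad\bar X_0=x,\tag{2.2}$$

where $\bar z_t=(\bar X_t,\bar\mu_t)$ and $\bar\mu_t=\mathscr L_{\bar X_t}$.

Freeze the law by setting $a(t,u)=(A_1+\bar f)(u,\bar\mu_t)$, $b(t,u)=B_1(u,\bar\mu_t)$ and $b_t=b(t,\bar X_t)$. For a progressive $H_1$-valued process $\xi$ with $\|\xi\|<\infty$, let $S(\xi)$ be the unique variational solution [14, Theorem 4.2.4] of

$$dX_t=\big[a(t,X_t)+\xi_t\big]dt+b(t,X_t)\,dW_t,\qquad X_0=x.$$

Thus $S(0)=\bar X$. Let $\mathcal R$ be the Hilbert space of those $\xi$ that are progressive for the filtration $(\mathscr F^W_t)$ of $W$ and satisfy $\xi_t\in\overline{\operatorname{Ran}}\,b_t$ almost everywhere. Put $R^n_t=b_t^*(b_tb_t^*+1/n)^{-1}$, and denote the Malliavin derivative by $D$.

Our first result gives the linear response of the averaged equation.

**Theorem 2.1.** *For every $t\le T$ we have $\bar X_t\in\mathbb D^{1,2}(H_1)$. For $\xi\in\mathcal R$, the limit*

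$$J_{t,s}\xi_s:=\lim_{n\to\infty}D_s\bar X_t\,R^n_s\xi_s$$

*exists in $L^2(ds\otimes\mathbb P)$, uniformly in $t$. It vanishes for $s>t$, and $\|J_{t,s}\xi_s\|_2\le e^{C(t-s)}\|\xi_s\|_2$ for a.e. $s\le t$. Moreover,*

$$\lim_{h\to0}\frac{S(h\xi)_t-\bar X_t}{h}=\int_0^tJ_{t,s}\xi_s\,ds\qquad\text{in }L^2(\Omega;H_1).\tag{2.3}$$

The fast variable lags behind a moving slow variable. The resulting drift is measured by

$$\Lambda(\mathbf z)=\mathbb E_w\,g(z_0,\eta^{\mathbf z}),$$

which vanishes on constant paths.

**Hypothesis 2.3.**

- **(R)** $f(z,v)-f(z,v')\in\overline{\operatorname{Ran}}\,B_1(z)$ for all $z,v,v'$.
- **(D)** For a.e. $(t,\omega)$, the limit $\ell_t(\phi)=\lim_{h\downarrow0}h^{-1}\Lambda(\bar X_t+h\phi,\bar\mu_t)$ exists for all bounded measurable $\phi:(-\infty,0]\to H_1$, and is linear in $\phi$.

Condition (R) holds whenever $B_1$ has dense range, however fast its singular values decay. Condition (D) can be checked as follows. Call the fast equation *semilinear* if $\beta=2$ and $A_2(z,v)=\mathcal Av+G(z,v)$, with $\mathcal A:V_2\to V_2^*$ bounded linear and $G:\mathcal Z\times H_2\to H_2$ Lipschitz.

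**Proposition 2.1.** *Condition (D) holds in each of the following cases.*

*(i) $A_2$ and $B_2$ do not depend on $u$.*

*(ii) The fast equation is semilinear, and $f,G,B_2$ are Gâteaux differentiable in $(u,v)$ for each $\mu$.*

*(iii) The fast equation is semilinear, and $B_1,B_2$ have dense range at every point.*

Put $\sigma_t=\Sigma(\bar z_t)^{1/2}$. Under (R), each column of $\sigma$ belongs to $\mathcal R$, so $J$ can be applied column by column. Let $\tilde W$ be a cylindrical Wiener process on $H_1$, independent of $W$, and define

$$Z_t=\int_0^tJ_{t,s}\sigma_s\,d\tilde W_s.\tag{2.4}$$

For fixed $W$ this is a Wiener integral, so $Z$ is centered Gaussian given $W$.

Let $\lambda$ be any finite measure on $[0,T]$ and $E=L^2(\lambda;H_1)$. Lebesgue measure gives the path space $L^2(0,T;H_1)$, and sums of Dirac masses give the finite-dimensional distributions. The main result is the following.

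**Theorem 2.2.** *Assume Hypothesis 2.3. For every $\lambda$, the conditional laws on $E$ satisfy*

$$\lim_{\varepsilon\to0}\mathbb E\,\mathbb W\big(\mathscr L(Z^\varepsilon\mid W),\mathscr L(Z\mid W)\big)^2=0,\tag{2.5}$$

*and the laws on $E$ satisfy*

$$\mathbb W(\mathscr L_{X^\varepsilon},\mathscr L_{\bar X})=o(\sqrt\varepsilon).\tag{2.6}$$

*In particular, for every $t\le T$,*

$$\lim_{\varepsilon\to0}\varepsilon^{-1}\mathbb E|X^\varepsilon_t-\bar X_t|^2=\mathbb E\int_0^t|J_{t,s}\sigma_s|^2ds.$$

*Finally, $\|Z\|=0$ if and only if $\|\sigma\|=0$.*

Convergence is uniform in time under a further condition, which the porous media and $p$-Laplace operators satisfy:

- **(A5)** $\|A_1(z)-A_1(z')\|_{V_1^*}^2\le C(1+\|u\|_{V_1}+\|u'\|_{V_1})^{\alpha-2}\big(Cd(z,z')^2-\langle A_1(z)-A_1(z'),u-u'\rangle\big)$.

**Theorem 2.3.** *Assume Hypothesis 2.3 and (A5). Then $Z$ has a $V_1^*$-continuous modification, and $Z^\varepsilon\to Z$ in law in $C([0,T];V_1^*)$, jointly with $W$.*

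**Remark 2.1.** (i) For SDEs with bounded continuous derivatives, (2.3) identifies $J$ with the linearized flow. Then $Z$ solves the familiar equation

$$dZ_t=\partial_ua(t,\bar X_t)Z_t\,dt+\partial_ub(t,\bar X_t)Z_t\,dW_t+\sigma_t\,d\tilde W_t.$$

This agrees with [11], where the terms with Lions derivatives vanish because $\mathbb E[Z\mid W]=0$.

(ii) We claim neither a rate in (2.5) nor, when $V_1\ne H_1$, convergence in $C([0,T];H_1)$.

Below, $C$ may depend on $T,x,y,\lambda$ and the coefficients, but never on $\varepsilon$.

## 3 Proof of Linear Response

By (A3), $\sup_t|\bar X_t|$ has all moments. For $Q=S(\xi)-S(\xi')$, Itô's formula and (A2) give $\frac d{dt}\|Q_t\|_2^2\le C\|Q_t\|_2^2+2\|\xi_t-\xi'_t\|_2\|Q_t\|_2$. Hence

$$\|S(\xi)_t-S(\xi')_t\|_2\le\int_0^te^{C(t-s)}\|\xi_s-\xi'_s\|_2\,ds.\tag{3.1}$$

By the Yamada-Watanabe theorem [14, Appendix E], $\bar X=\bar X(W)$ for a measurable map that gives the solution for any driving Wiener process.

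We use the basic Malliavin calculus of [17, Chapter 1]. All functionals take values in separable Hilbert spaces. For $k\in\mathfrak H=L^2(0,T;U_1)$, write $DF[k]=\int_0^TD_sF\,k_s\,ds$, and abbreviate $W+\int_0^\cdot k_s\,ds$ to $W+k$. Let $W'$ be an independent copy of $W$, and put $W^\theta=W\cos\theta+W'\sin\theta$.

**Lemma 3.1.** *(a) Let $F\in L^2$ and $p\ge2$. If $\|F(W^\theta)-F(W)\|_p\le M|\theta|$ for all $\theta$, then $F\in\mathbb D^{1,2}$ and $\|DF\|_p\le M$.*

*(b) We have $\bar X_t\in\mathbb D^{1,2}$ and $\sup_t\|D\bar X_t\|_4<\infty$.*

*Proof.* (a) If $F=\sum_nF_n$ is the chaos expansion, Mehler's formula gives

$$\theta^{-2}\|F(W^\theta)-F(W)\|_2^2=\sum_n2\theta^{-2}(1-\cos^n\theta)\|F_n\|_2^2.$$

The $n$-th coefficient is at most $n$ and tends to $n$ as $\theta\to0$. Thus $F\in\mathbb D^{1,2}$, and the left side is at most $\|DF\|_2^2$. The convergence

$$\theta^{-1}\big(F(W^\theta)-F(W)\big)\to\int_0^TD_sF\,dW'_s\quad\text{in }L^2$$

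holds for polynomials, and by this bound extends to $\mathbb D^{1,2}$. Jensen's inequality and Fatou's lemma give $\|DF\|_p\le\|\int D_sF\,dW'_s\|_p\le M$.

(b) Put $X^\theta=\bar X(W^\theta)$. The diffusion coefficient of $X^\theta-\bar X$ with respect to $(W,W')$ has squared norm

$$|b(t,X^\theta_t)-b_t|^2+2(1-\cos\theta)\langle b(t,X^\theta_t),b_t\rangle.\tag{3.2}$$

Itô's formula for the fourth power, (A2) and Gronwall's lemma give $\|X^\theta_t-\bar X_t\|_4\le C|\theta|$. Now apply (a). ∎

The same estimate shows that $\bar X\in\mathbb D^{1,2}(E)$ with $D\bar X\in L^4$.

A *shift* is a bounded $U_1$-valued process, progressive for a filtration in which $W$ is a Wiener process.

**Lemma 3.2.** *Let $k,k',k^n$ be shifts bounded by $M$, and let $1\le q<p<\infty$.*

*(a) $\|\Phi(W+k)\|_q\le C_{M,p,q}\|\Phi\|_p$ for every functional $\Phi\in L^p$.*

*(b) If $\langle k^n,e\rangle\to0$ in probability for every $e\in\mathfrak H$, then $\Phi(W+k^n)\to\Phi(W)$ in $L^q$.*

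*(c) For $F\in\mathbb D^{1,2}$,*

$$F(W+k')-F(W+k)=\int_0^1DF\big(W+k+r(k'-k)\big)[k'-k]\,dr.$$

*(d) The process $X=\bar X(W+k)$ equals $S(b(\cdot,X)k)$.*

*Proof.* Part (a) follows from Girsanov's theorem and Hölder's inequality. Parts (b) and (c) hold for smooth cylindrical functionals that are bounded with bounded derivatives, and extend by (a) and density. In (d), $X$ solves the equation driven by $W+k$ under the Girsanov measure, and pathwise uniqueness applies. ∎

**Proof of Theorem 2.1.** Let $k$ be an $\mathscr F^W$-progressive shift and $X^h=\bar X(W+hk)$, with $|h|\le1$. Lemma 3.2(d) and (3.1) give first $\|X^h_t-\bar X_t\|_2\le C_k|h|$, and then $\|X^h_t-S(hbk)_t\|_2\le C_kh^2$. By Lemmas 3.1 and 3.2(b),(c),

$$h^{-1}\big(S(hbk)_t-\bar X_t\big)\to D\bar X_t[k]\quad\text{in }L^2.\tag{3.3}$$

Replace $k$ by $k1_I$ for an interval $I\subset[0,t]$. Then (3.1) yields

$$\Big\|\int_ID_s\bar X_tk_s\,ds\Big\|_2\le\int_Ie^{C(t-s)}\|b_sk_s\|_2\,ds.\tag{3.4}$$

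By Lebesgue's differentiation theorem for Bochner integrals,

$$\|D_s\bar X_tk_s\|_2\le e^{C(t-s)}\|b_sk_s\|_2\quad\text{for a.e. }s\le t.\tag{3.5}$$

Truncation extends (3.5) to all $\mathscr F^W$-progressive $k$. Also $D_s\bar X_t=0$ for $s>t$, by adaptedness.

The contractions $b_sR^n_s$ converge strongly to the projection onto $\overline{\operatorname{Ran}}\,b_s$. Hence $bR^n\xi\to\xi$ for $\xi\in\mathcal R$. Now (3.5) gives the existence of $J$, its bound, and the identity $J_{t,s}(b_sk_s)=D_s\bar X_tk_s$.

Call $k$ *simple* if it is a finite sum of terms $1_A1_{(r,r']}e$ with $A\in\mathscr F^W_r$ and $e\in U_1$. The processes $bk$ with $k$ simple are dense in $\mathcal R$, because any $\xi$ orthogonal to them satisfies $b^*\xi=0$. So (2.3) follows from (3.3) and (3.1). ∎

We also need the behaviour of $\bar X$ over short times. Part (a) below refines [10, Lemma 4.2]. Set $\bar X_t=x$ for $t\le0$.

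**Lemma 3.3.** *As $\delta\downarrow0$, the following hold.*

*(a) $\int_\delta^T\mathbb E|\bar X_t-\bar X_{t-\delta}-b_{t-\delta}(W_t-W_{t-\delta})|^2dt=o(\delta)$. Moreover, $\|\bar X-\bar X_{\cdot-\delta}\|^2\le C\delta$ for all $\delta>0$.*

*(b) $\int_0^T\mathbb W(\bar\mu_t,\bar\mu_{t-\delta})^2dt=o(\delta)$.*

*(c) For $\xi\in\mathcal R$, we have $\delta^{-1}\int_{(t-\delta)^+}^tJ_{t,s}\xi_s\,ds\to\xi_t$ in $L^2(dt\otimes\mathbb P)$. In particular, $\operatorname{Ran}b_t\subset\overline{\operatorname{Ran}}\,D\bar X_t$ for a.e. $(t,\omega)$.*

*Proof.* (a) Let $\Pi$ be the orthogonal projection of $H_1$ onto a finite-dimensional subspace of $V_1$. Put $Q_{r,s}=\bar X_s-\bar X_r-\int_r^s\Pi b\,dW$. For a.e. $r$, Itô's formula gives

$$\mathbb E|Q_{r,r+\delta}|^2=\mathbb E\int_r^{r+\delta}\Big(2\langle a(s,\bar X_s),Q_{r,s}\rangle+|(I-\Pi)b_s|^2\Big)ds.$$

Continuity of translations in $L^\alpha(0,T;L^\alpha(\Omega;V_1))$ and the Burkholder-Davis-Gundy inequality imply

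$$\sup_{0\le h\le\delta}\int_0^{T-\delta}\mathbb E\|Q_{r,r+h}\|_{V_1}^\alpha\,dr\to0.$$

By (A4) and Hölder's inequality,

$$\int_0^{T-\delta}\mathbb E|Q_{r,r+\delta}|^2dr\le o(\delta)+\delta\|(I-\Pi)b\|^2.$$

Let $\Pi\uparrow I$ and use the mean square continuity of $b$. This proves the first assertion. The second follows from the first for small $\delta$, and from the moment bound otherwise.

(b) Fix $K\ge2$. The interval $[0,K\delta]$ contributes $o(\delta)$, by continuity at $0$. For $t\ge K\delta$ put $r=t-K\delta$. By (a), we may replace $\bar X_t$ and $\bar X_{t-\delta}$ by

$$\bar X_r+b_r(W_t-W_r)\quad\text{and}\quad\bar X_r+b_r(W_{t-\delta}-W_r).$$

By Gaussian scaling, the laws of these variables are at distance at most $(\sqrt K-\sqrt{K-1})\sqrt\delta\,\|b_r\|_2$. Let $K\to\infty$.

(c) First let $\xi=be$ with $e\in U_1$. For $t\ge\delta$ the average is $I_t=\delta^{-1}D\bar X_t[e1_{(t-\delta,t]}]$. Gaussian integration by parts and (a) give

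$$\mathbb E[I_t\mid\mathscr F^W_{t-\delta}]=\delta^{-1}\mathbb E\big[\bar X_t\langle e,W_t-W_{t-\delta}\rangle\mid\mathscr F^W_{t-\delta}\big]=b_{t-\delta}e+o(1)$$

in $L^2(dt\otimes\mathbb P)$. By (3.4), $\limsup\|I\|\le\|be\|$. Expanding $\|I-b_{\cdot-\delta}e\|^2$, we obtain $I\to be$. This also proves the inclusion of ranges.

For $\xi=1_A1_{(r,r']}be$, the average equals $1_A1_{(r,r']}(t)I_t$ outside a set of times of length $2\delta$, on which it is bounded in $L^2(\Omega)$. The general case follows by density and the bound on $J$. ∎

## 4 Proof of Central Limit Theorem

In Sections 4.1–4.5 we assume Hypothesis 2.3, and $\varepsilon$ runs through an arbitrary sequence tending to $0$. The law of $(W,X^\varepsilon)$ does not depend on the stochastic basis. We therefore work on the canonical product space of $(W,w)$, with $W^2_t=\sqrt\varepsilon\,w_{t/\varepsilon}$.

Let $\mathscr N_{r,s}$ be generated by the increments of $w$ on $[r,s]$, and put $\mathscr N_s=\mathscr N_{-\infty,s}$. Our filtration is $\mathscr F^W_t\vee\mathscr N_{t/\varepsilon}$. We also use

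$$\mathscr G_t=\mathscr F^W_T\vee\mathscr N_{t/\varepsilon}\quad(t\in\mathbb R),\qquad(\mathsf E_j\zeta)_t=\mathbb E[\zeta_t\mid\mathscr G_{t-j\varepsilon}]\quad(j\ge0).$$

Note that $W^2$ is a Wiener process for $(\mathscr G_t)$, and that the $\mathsf E_j$ are decreasing orthogonal projections. Write $z^\varepsilon_t=(X^\varepsilon_t,\mathscr L_{X^\varepsilon_t})$.

### 4.1 Some a priori estimates

There is $\rho>0$ such that solutions of (2.1) with adapted inputs $z_s,z'_s$ satisfy

$$\mathbb E|Y_t-Y'_t|^2\le e^{-\rho(t-r)}\mathbb E|Y_r-Y'_r|^2+C\int_r^te^{-\rho(t-s)}\mathbb E\,d(z_s,z'_s)^2ds,\tag{4.1}$$

$$\mathbb E|Y_t|^2\le e^{-\rho(t-r)}\mathbb E|Y_r|^2+C\int_r^te^{-\rho(t-s)}(1+\mathbb E|z_s|^2)\,ds.\tag{4.2}$$

Estimate (4.1) follows from Itô's formula, (H2) and $2\kappa>L^2$. For (4.2), take a convex combination of (H3), with small weight, and the bound given by (H2) with $z'=z$, $v'=0$. The term $\langle A_2(z,0),v\rangle$ is then absorbed by (H4) and Young's inequality.

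By (4.2), (A3) and Gronwall's lemma, $\|X^\varepsilon_t\|_2+\|Y^\varepsilon_t\|_2\le C$. With $\pi=\delta_0+e^{\rho s}ds$ on $(-\infty,0]$, estimate (4.1) gives

$$\|\eta^{\mathbf z}-\eta^{\mathbf z'}\|_2^2+|\Lambda(\mathbf z)-\Lambda(\mathbf z')|^2\le C\int d(z_s,z'_s)^2\,\pi(ds).\tag{4.3}$$

In particular $\bar f$ is Lipschitz, and $\Lambda(\cdot,\mu)$ extends to a Lipschitz map on $\mathcal K=L^2(\pi;H_1)$. The limit in (D) then exists on all of $\mathcal K$. The operators $\ell_t:\mathcal K\to H_1$ are uniformly bounded and vanish on constant paths. If $\phi(0)=0$, then (R) gives $\Lambda(u+h\phi,\mu)\in\overline{\operatorname{Ran}}\,B_1(u,\mu)$. Hence $\ell_t$ takes values in $\overline{\operatorname{Ran}}\,b_t$.

The next lemma uses the fact that the slow variable depends only weakly on the recent fast noise.

**Lemma 4.1.** *(a) $\|(I-\mathsf E_j)S(\xi)\|\le Cj\varepsilon\|\xi\|$ and $\|(I-\mathsf E_j)X^\varepsilon\|\le Cj\varepsilon$.*

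*(b) If $\zeta$ is adapted and $\|(I-\mathsf E_j)Q\|\le Mj\varepsilon$ for all $j$, then for every $N$ and $t\le T$,*

$$\Big|\mathbb E\int_0^t\langle\zeta_s,Q_s\rangle ds\Big|\le\|\mathsf E_N\zeta\|\,\|1_{[0,t]}Q\|+M\varepsilon\sum_{j<N}(j+1)\|\mathsf E_j\zeta\|.$$

*(c) With $\zeta=\xi-\xi'$,*

$$\sup_t\|S(\xi)_t-S(\xi')_t\|_2^2\le C\|\mathsf E_N\zeta\|^2+C\varepsilon(\|\xi\|+\|\xi'\|)\sum_{j<N}(j+1)\|\mathsf E_j\zeta\|.$$

*Proof.* (a) The variable $S(\xi1_{\{s\le t-j\varepsilon\}})_t$ is $\mathscr G_{t-j\varepsilon}$-measurable. By (3.1), its $L^2$-distance from $S(\xi)_t$ is at most $C\int_{(t-j\varepsilon)^+}^t\|\xi_s\|_2\,ds$. Young's convolution inequality gives the first bound. The same proof applies to $X^\varepsilon$, with its law frozen and with forcing $f(z^\varepsilon,Y^\varepsilon)$.

(b) Write $\zeta=\mathsf E_N\zeta+\sum_{j<N}(I-\mathsf E_{j+1})\mathsf E_j\zeta$, and move $I-\mathsf E_{j+1}$ onto $Q$.

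(c) Apply Itô's formula to $|S(\xi)-S(\xi')|^2$, and then use (A2), (a), (b) and Gronwall's lemma. ∎

### 4.2 The fast forcing and the lag drift

A *profile* is an element $\Xi_t(W,w)$ of the Hilbert tensor product $\mathcal R\otimes L^2(\mathscr N_0)$ such that $\mathbb E_w\Xi=0$ and

$$[\Xi]:=\sum_{j\ge0}(j+1)\,\mathfrak m_j(\Xi)<\infty,\qquad\mathfrak m_j(\Xi)=\big\|\mathbb E_w[\Xi\mid\mathscr N_{-j}]\big\|.$$

It defines the adapted process $\Xi^\varepsilon_t=\Xi_t(W,\vartheta_{t/\varepsilon}w)$, and $\|\mathsf E_j\Xi^\varepsilon\|=\mathfrak m_j(\Xi)$.

The profile of interest is $\Xi_t=g(\bar z_t,\eta^{\bar z_t})$. It has the required range by (R). By (4.1) and (4.2), $\eta^z$ is within $C(1+|z|)e^{-\rho j/2}$ in $L^2$ of the solution started from $0$ at time $-j$, which is independent of $\mathscr N_{-j}$. Hence

$$\mathfrak m_j(\Xi)\le Ce^{-\rho j/2}.\tag{4.4}$$

A profile is *elementary* if it has the form $b_t\Gamma_t$, where $\Gamma_t=\sum_ik^i_t\chi_i(w)$ is a finite sum, the $k^i$ are simple, and the $\chi_i$ are bounded, centered and $\mathscr N_{-m,0}$-measurable for some integer $m\ge1$.

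For any profile put $\Sigma^\Xi_t=\int_{\mathbb R}\mathbb E_w[\Xi_t\otimes\Xi_t\circ\vartheta_s]\,ds$. This operator is nonnegative, being the limiting covariance of $n^{-1/2}\int_0^n\Xi_t\circ\vartheta_s\,ds$. Define $Z^\Xi$ by (2.4) with $\sigma=(\Sigma^\Xi)^{1/2}$.

**Lemma 4.2.** *Elementary profiles are dense for the norm $[\cdot]$, and $\Xi\mapsto Z^\Xi\in L^2(\Omega;E)$ is continuous.*

*Proof.* Put $\Xi^{(m)}=\mathbb E_w[\Xi\mid\mathscr N_{-m,0}]$. Conditional expectations given $\mathscr N_{-m,0}$ and given $\mathscr N_{-j}$ commute, so $\mathfrak m_j(\Xi-\Xi^{(m)})\le\mathfrak m_j(\Xi)$. Dominated convergence gives $[\Xi-\Xi^{(m)}]\to0$. On centered $\mathscr N_{-m,0}$-measurable profiles we have $[\cdot]\le m^2\|\cdot\|$, and the elementary ones are dense there. This proves density.

For $s\in[j,j+1)$, the trace norm of $\mathbb E_w[\Xi_t\otimes\Xi'_t\circ\vartheta_s]$ has $dt\otimes\mathbb P$-integral at most $\mathfrak m_0(\Xi)\mathfrak m_j(\Xi')$. Negative $s$ are symmetric. Thus $\Xi\mapsto\Sigma^\Xi$ is continuous into $L^1$ with the trace norm. Conclude by Theorem 2.1 and the Powers-Størmer inequality [18], which states that $|P^{1/2}-Q^{1/2}|^2\le\operatorname{Tr}|P-Q|$ for nonnegative trace class operators. ∎

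Call a sequence of Hilbert-valued processes *compact* if, under $dt\otimes\mathbb P$, it is tight and its squared norms are uniformly integrable. Equivalently, its laws under the normalized measure are relatively compact for $\mathbb W$. Sums of compact sequences are compact.

Let $(\phi^\varepsilon)$ be compact. Suppose that the maps $\Theta_n(t,\omega,\cdot)$ are uniformly Lipschitz, vanish at $0$, and tend to $0$ pointwise for a.e. $(t,\omega)$. Then

$$\lim_{n\to\infty}\sup_\varepsilon\|\Theta_n(\phi^\varepsilon)\|=0.\tag{4.5}$$

Indeed, the convergence is uniform on compact sets, where dominated convergence applies, and the remaining part is uniformly small.

Define the rescaled past of $\bar X$ and the lag drift by

$$\phi^\varepsilon_t(s)=\frac{\bar X_{t+\varepsilon s}-\bar X_t}{\sqrt\varepsilon}\quad(s\le0),\qquad l^\varepsilon_t=\ell_t(\phi^\varepsilon_t).$$

By Lemma 3.3(a), $\|\phi^\varepsilon(s)\|^2\le C|s|$. Hence $l^\varepsilon\in\mathcal R$ and $\|l^\varepsilon\|\le C$.

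**Lemma 4.3.** *The $\mathcal K$-valued sequence $(\phi^\varepsilon)$ is compact. If $P$ is a random compact operator from $L^2(0,T;\mathcal K)$ to $H_1$, then $P\phi^\varepsilon\to0$ in probability.*

*Proof.* Put

$$\phi^{\varepsilon,K}_t(s)=\varepsilon^{-1/2}b_{t-K\varepsilon}(W_{t+\varepsilon s}-W_t)1_{\{s\ge-K,\ t\ge K\varepsilon\}}.$$

For fixed $K$, the laws of these processes converge for $\mathbb W$, by Brownian scaling. Apply Lemma 3.3(a) to the increments starting at $t-K\varepsilon$, and use continuity at $0$ for $t<K\varepsilon$. Dominated convergence in $s$ gives

$$\limsup_\varepsilon\|\phi^\varepsilon-\phi^{\varepsilon,K}\|^2\le C\int_{s<-K}|s|\,\pi(ds).$$

So the laws of $\phi^\varepsilon$ are totally bounded, which proves compactness.

Next, $|\int_0^t\phi^\varepsilon_r(s)\,dr|\le2\sqrt\varepsilon\,|s|\sup_r|\bar X_r|$. Thus $\phi^\varepsilon$ tends to $0$ against $\mathcal K$-valued step functions, and it is bounded in probability in $L^2(0,T;\mathcal K)$. Approximating $P$ in norm, in probability, by finite rank operators built from such step functions finishes the proof. ∎

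### 4.3 Estimates of auxiliary process

From now on $\Xi_t=g(\bar z_t,\eta^{\bar z_t})$. We introduce a process whose forcing does not depend on the solution itself:

$$\hat X^\varepsilon=S(\Xi^\varepsilon+\sqrt\varepsilon\,l^\varepsilon),\qquad\hat Z^\varepsilon=(\hat X^\varepsilon-\bar X)/\sqrt\varepsilon.$$

**Proposition 4.1.** *We have $\sup_{\varepsilon,t}\|\hat Z^\varepsilon_t\|_2<\infty$, and (2.5) holds with $\hat Z^\varepsilon$ in place of $Z^\varepsilon$.*

*Proof.* Fix $\delta\in(0,1]$. The constants $C_\delta$ may depend on the choices in Step 1, but $C$ does not.

**Step 1. Reduction to a shift.** Choose an elementary profile $b\Gamma$ with $[\Xi-b\Gamma]\le\delta^2$. Apply (4.5) to $(I-bR^n)\ell$, and use the uniform integrability of $|l^\varepsilon|^2$. This gives $n$ and $M$ such that, for all $\varepsilon$,

$$\|l^\varepsilon-bR^nl^\varepsilon\|+\|l^\varepsilon1_{\{|l^\varepsilon|>M\}}\|\le\delta.$$

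Put $p^\varepsilon=R^nl^\varepsilon1_{\{|l^\varepsilon|\le M\}}$ and $k^\varepsilon=\Gamma^\varepsilon+\sqrt\varepsilon\,p^\varepsilon$. These are shifts, bounded uniformly in $\varepsilon$. By (3.1) and Lemma 4.1(c) with $N\to\infty$,

$$\sup_t\|\hat X^\varepsilon_t-S(bk^\varepsilon)_t\|_2\le C\delta\sqrt\varepsilon.\tag{4.6}$$

**Step 2. Expansion along the shift.** For a fixed Hilbert-Schmidt operator $\Phi$ defined on $\mathfrak H$, with kernel $\Phi_s$,

$$\mathbb E_w|\Phi[\Gamma^\varepsilon]|^4\le C_\delta\varepsilon^2|\Phi|^4.\tag{4.7}$$

To see this, cut $[0,T]$ into intervals $I_j$ of length $m\varepsilon$. The variables $\int_{I_j}\Phi_s\Gamma^\varepsilon_s\,ds$ are centered and bounded by numbers $c_j$ with $c_j^2=C_\delta\varepsilon\int_{I_j}|\Phi_s|^2ds$. Those of the same parity are independent given $W$, so their sum has fourth moment at most $3(\sum_jc_j^2)^2$.

Now let $\Phi=\Phi(W)\in L^4$ be Hilbert-Schmidt valued. We claim that, uniformly in $r\in[0,1]$,

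$$\|\Phi(W+r\Gamma^\varepsilon)[\Gamma^\varepsilon]\|_2\le C_\delta\sqrt\varepsilon\,\|\Phi\|_4,\tag{4.8}$$

$$\big\|\big(\Phi(W+r\Gamma^\varepsilon)-\Phi(W)\big)[\Gamma^\varepsilon]\big\|_2=o(\sqrt\varepsilon).\tag{4.9}$$

The simple processes $k^i$ have only finitely many possible paths. Summing over them, we may assume that the $k^i$ are deterministic, so that $\Gamma^\varepsilon$ is independent of $W$. For fixed $w$, Lemma 3.2(a) bounds the second moment of $\Phi(W+r\Gamma^\varepsilon)[\Gamma^\varepsilon]$ by $C_\delta$ times the square root of the fourth moment of $\Phi(W)[\Gamma^\varepsilon]$. Integrating in $w$ and using (4.7) gives (4.8).

By (4.8) and density, it suffices to prove (4.9) for $\Phi=\varphi(W(e_1),\dots,W(e_q))\Phi_0$, where $\varphi$ is bounded and Lipschitz, $e_i\in\mathfrak H$, and $\Phi_0$ is deterministic. In that case, by (4.7), the left side is at most

$$\operatorname{Lip}(\varphi)\sum_i\|\langle e_i,\Gamma^\varepsilon\rangle\|_4\,\|\Phi_0[\Gamma^\varepsilon]\|_4=O(\varepsilon).$$

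Put $\tilde X=\bar X(W+k^\varepsilon)$. Two applications of Lemma 3.2(c) give

$$\tilde X_t-\bar X_t=\int_0^1D\bar X_t(W+r\Gamma^\varepsilon)[\Gamma^\varepsilon]\,dr+\sqrt\varepsilon\int_0^1D\bar X_t(W+\Gamma^\varepsilon+r\sqrt\varepsilon\,p^\varepsilon)[p^\varepsilon]\,dr.$$

Apply (4.8) and (4.9) to the first term. Apply Lemma 3.2(a),(b) to the second, noting that $\langle e,\Gamma^\varepsilon\rangle\to0$ by (4.7). We obtain $\sup_t\|\tilde X_t-\bar X_t\|_2\le C_\delta\sqrt\varepsilon$ and, for each $t$,

$$\tilde X_t-\bar X_t=D\bar X_t[\Gamma^\varepsilon]+\sqrt\varepsilon\,D\bar X_t[p^\varepsilon]+o(\sqrt\varepsilon)\quad\text{in }L^2.\tag{4.10}$$

The variables $D\bar X_t[p^\varepsilon]$ are bounded in $L^4$. By (3.5), they are within $C\delta$ in $L^2$ of $D\bar X_t[R^nl^\varepsilon]$, which tends to $0$ in probability by Lemma 4.3. Hence

$$\limsup_\varepsilon\|D\bar X_t[p^\varepsilon]\|_2\le C\delta.\tag{4.11}$$

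**Step 3. Comparison of $\tilde X$ with $S(bk^\varepsilon)$.** By Lemma 3.2(d), the two forcings differ by $\zeta=(b(\cdot,\tilde X)-b)k^\varepsilon$, and $\|\zeta\|\le C_\delta\sqrt\varepsilon$. By Lemma 4.1(a), $\zeta$ is within $C_\delta\varepsilon$ of

$$\big(b(\cdot,\mathsf E_m\tilde X)-b\big)\Gamma^\varepsilon.$$

This process is annihilated by $\mathsf E_m$, because $\chi_i\circ\vartheta_{t/\varepsilon}$ is centered and independent of $\mathscr G_{t-m\varepsilon}$. Thus $\|\mathsf E_m\zeta\|\le C_\delta\varepsilon$, and Lemma 4.1(c) with $N=m$ gives

$$\sup_t\|\tilde X_t-S(bk^\varepsilon)_t\|_2^2\le C_\delta\varepsilon^{3/2}.\tag{4.12}$$

With $\delta=1$, Steps 1–3 prove the uniform bound on $\hat Z^\varepsilon$. For general $\delta$, put $L^\varepsilon=\varepsilon^{-1/2}D\bar X[\Gamma^\varepsilon]$. Combining (4.6) with (4.10)–(4.12) and integrating against $\lambda$, we get

$$\limsup_\varepsilon\|\hat Z^\varepsilon-L^\varepsilon\|_{L^2(\Omega;E)}\le C\delta.\tag{4.13}$$

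**Step 4. The linear term.** Fix $W$ and put $\psi^i_s=D_s\bar X\,k^i_s$, so that $\psi^i\in L^2(0,T;E)$. Then

$$L^\varepsilon=\varepsilon^{-1/2}\sum_i\int_0^T\psi^i_s\,\chi_i\circ\vartheta_{s/\varepsilon}\,ds,\qquad\mathbb E_w|L^\varepsilon|^2\le C_\delta\sum_i\int_0^T|\psi^i_s|^2ds.$$

If the $\psi^i$ are step functions, the central limit theorem for bounded stationary finitely dependent sequences [9] applies. Together with the bounded fourth moments, it shows that the law of $L^\varepsilon$ converges for $\mathbb W$ to the centered Gaussian law with covariance

$$\sum_{i,j}q_{ij}\int_0^T\psi^i_s\otimes\psi^j_s\,ds,\qquad q_{ij}=\int_{\mathbb R}\mathbb E_w[\chi_i\,\chi_j\circ\vartheta_s]\,ds.\tag{4.14}$$

The second moment bound extends this to all $\psi^i$, and permits dominated convergence in $W$.

The conditional covariance of $Z^{b\Gamma}$ is the limit of $\int_0^T(D_s\bar XR^n_s)\Sigma^{b\Gamma}_s(D_s\bar XR^n_s)^*ds$ as $n\to\infty$. Since $\Sigma^{b\Gamma}=\sum q_{ij}\,bk^i\otimes bk^j$ and $J(bk^i)=\psi^i$, this limit is (4.14). Thus (2.5) holds for the pair $L^\varepsilon,Z^{b\Gamma}$. Let $\delta\to0$, using (4.13) and Lemma 4.2. ∎

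The next lemma removes the distribution dependence to first order.

**Lemma 4.4.** *For laws on $E$, we have $\mathbb W(\mathscr L_{\bar X+hZ},\mathscr L_{\bar X})=o(h)$ as $h\downarrow0$. Consequently, $\mathbb W(\mathscr L_{\hat X^\varepsilon},\mathscr L_{\bar X})=o(\sqrt\varepsilon)$.*

*Proof.* The first property is preserved under $L^2$-limits of $Z$, so we may approximate $Z$. By its definition and (3.5), $Z$ is a limit of variables $\int_0^TD_s\bar X\,K_s\,d\tilde W_s$, where $K$ is a bounded operator-valued process depending only on $W$.

Let $(e_i)$ be an orthonormal basis of $\mathfrak H$. Such a variable is the $L^2$-sum of $\sum_iD\bar X[e_i]\,\tilde W(K^*e_i)$. Truncate this sum, and approximate each $K^*e_i$ in $L^4$ by smooth cylindrical variables of finite rank. Since $D\bar X\in L^4$, it suffices to treat

$$Z'=\sum_{i,j\le n}D\bar X[e_i]\,c_{ij}(\mathsf p)\,\mathsf q_j.$$

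Here $\mathsf p=(W(e_i))_{i\le n}$, $c_{ij}\in C_c^\infty(\mathbb R^n)$, and $\mathsf q$ is a standard Gaussian vector independent of $W$.

On $\mathbb R^{2n}$ consider the equation

$$\dot{\mathsf p}_i=\sum_jc_{ij}(\mathsf p)\,\mathsf q_j,\qquad\dot{\mathsf q}_j=\sum_i\big(\partial_ic_{ij}(\mathsf p)-\mathsf p_ic_{ij}(\mathsf p)\big).$$

The vector field is smooth and has linear growth. Its Gaussian divergence is

$$\sum_i(\partial_{\mathsf p_i}-\mathsf p_i)\dot{\mathsf p}_i+\sum_j(\partial_{\mathsf q_j}-\mathsf q_j)\dot{\mathsf q}_j=0.$$

Keeping $W(e_i)$ fixed for $i>n$, we therefore obtain a flow $\mathcal T_h$ that preserves the law of $(W,\mathsf q)$. The chain rule for cylindrical functionals and approximation in $\mathbb D^{1,2}(E)$ give

$$\bar X\circ\mathcal T_h-\bar X=\int_0^hZ'\circ\mathcal T_r\,dr=hZ'+o(h)\quad\text{in }L^2.$$

The last step uses the continuity of $r\mapsto Z'\circ\mathcal T_r$ in $L^2$. As $\bar X\circ\mathcal T_h$ has the law of $\bar X$, the first assertion follows.

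For the second, couple $\hat Z^\varepsilon$ and $Z$ optimally given $W$. Proposition 4.1 then shows that the laws of $\hat X^\varepsilon$ and $\bar X+\sqrt\varepsilon Z$ are at distance $o(\sqrt\varepsilon)$. ∎

### 4.4 Proof of Theorem 2.2

We shall prove that

$$\sup_t\|X^\varepsilon_t-\hat X^\varepsilon_t\|_2=o(\sqrt\varepsilon).\tag{4.15}$$

**Step 1. A delayed input.** Set $\hat Z^\varepsilon_t=0$ for $t\le0$. By Proposition 4.1, the laws of $\hat Z^\varepsilon$ on $L^2(0,T;H_1)$ converge for $\mathbb W$. Hence $(\hat Z^\varepsilon)$ is compact in the sense of Section 4.2. Since translations converge uniformly on compact subsets of $L^2(0,T;H_1)$, we also have

$$\lim_{h\downarrow0}\sup_\varepsilon\|\hat Z^\varepsilon_{\cdot-h}-\hat Z^\varepsilon\|=0.\tag{4.16}$$

Put $N=\lceil\varepsilon^{-1/8}\rceil$, $\tau=N\varepsilon$, and

$$\check X_t=\bar X_t+\sqrt\varepsilon\,\hat Z^\varepsilon_{t-\tau},\qquad\check z_t=(\check X_t,\bar\mu_t).$$

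Let $\check Y$ solve the fast equation of (1.1) with input $\check z$, and coincide for $t\le0$ with the stationary solution $\eta^{\bar z_0}_{t/\varepsilon}$. Define the residual

$$\zeta^\varepsilon_t=g(\check z_t,\check Y_t)-\Xi^\varepsilon_t-\sqrt\varepsilon\,l^\varepsilon_t.$$

**Step 2. Estimates of the residual.** We claim that

$$\|\zeta^\varepsilon\|\le C\sqrt\varepsilon,\qquad\|\mathsf E_N\zeta^\varepsilon\|=o(\sqrt\varepsilon).\tag{4.17}$$

Fix $t$. In the filtration $(\mathscr G_s)$, apply (4.1) to the input $\check z$ and the constant input $\bar z_t$. This gives

$$\|g(\check z_t,\check Y_t)-\Xi^\varepsilon_t\|_2^2\le C\int\mathbb E\,d(\check z_{t+\varepsilon s},\bar z_t)^2\,\pi(ds).$$

Integration in $t$, Lemma 3.3(a) and the bound on $\hat Z^\varepsilon$ prove the first estimate.

The path $\mathbf z^t=(\check z_{t+\varepsilon s})_{s\le0}$ is $\mathscr G_{t-\tau}$-measurable. Restart $\check Y$ from $0$ at time $t-\tau$. By (4.1) and (4.2), this changes $\check Y_t$ by $O(e^{-\rho N/2})$ in $L^2$. Given $\mathscr G_{t-\tau}$, the restarted process is, after rescaling, the solution of (2.1) with the deterministic input $\mathbf z^t$, started at time $-N$. Therefore

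$$\mathbb E[g(\check z_t,\check Y_t)\mid\mathscr G_{t-\tau}]=\Lambda(\mathbf z^t)+O(e^{-\rho N/2})\quad\text{in }L^2,$$

uniformly in $t$. By (4.3), the squared $L^2(dt\otimes\mathbb P)$-distance between $\Lambda(\mathbf z^t)$ and $\Lambda\big(\bar X_t+\sqrt\varepsilon(\phi^\varepsilon_t+\hat Z^\varepsilon_t),\bar\mu_t\big)$ is at most

$$C\int\Big(\varepsilon\|\hat Z^\varepsilon_{\cdot+\varepsilon s-\tau}-\hat Z^\varepsilon\|^2+\int_0^T\mathbb W(\bar\mu_{t+\varepsilon s},\bar\mu_t)^2dt\Big)\pi(ds).$$

The integrand is at most $C\varepsilon(1+|s|)$. For each $s$ it is $o(\varepsilon)$, by (4.16) and Lemma 3.3(b). So the whole expression is $o(\varepsilon)$.

The sequence $\phi^\varepsilon+\hat Z^\varepsilon$ is compact in $\mathcal K$, and $\ell_t$ vanishes on constant paths. Thus (D) and (4.5) give

$$\Lambda(\mathbf z^t)=\sqrt\varepsilon\,l^\varepsilon_t+o(\sqrt\varepsilon)\quad\text{in }L^2(dt\otimes\mathbb P).$$

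Together with $\mathsf E_Nl^\varepsilon=l^\varepsilon$ and (4.4), this proves (4.17).

**Step 3. Conclusion.** The drift of $Q=X^\varepsilon-\hat X^\varepsilon$ is

$$\big[A_1(z^\varepsilon)-A_1(\hat X^\varepsilon,\bar\mu)\big]+\big[f(z^\varepsilon,Y^\varepsilon)-f(\check z,\check Y)\big]+\big[\bar f(\check z)-\bar f(\hat X^\varepsilon,\bar\mu)\big]+\zeta^\varepsilon.$$

Put $\varphi(t)=\|Q_t\|_2^2$ and $\psi(t)=\|\hat X^\varepsilon_t-\check X_t\|_2^2+\mathbb W(\mathscr L_{\hat X^\varepsilon_t},\bar\mu_t)^2$. By (4.16) and Lemma 4.4 with Lebesgue measure, $\int_0^T\psi\,dt=o(\varepsilon)$.

The mean square distances between $z^\varepsilon_t$, $\check z_t$ and $(\hat X^\varepsilon_t,\bar\mu_t)$ are at most $C(\varphi+\psi)(t)$. Hence (4.1) gives

$$\|Y^\varepsilon_t-\check Y_t\|_2\le Ce^{-\rho t/(2\varepsilon)}+q(t),\qquad\int_0^tq^2ds\le C\int_0^t(\varphi+\psi)\,ds.\tag{4.18}$$

Lemma 4.1(a),(b) and (4.17) give

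$$\Big|\mathbb E\int_0^t\langle\zeta^\varepsilon_s,Q_s\rangle ds\Big|\le o(\sqrt\varepsilon)\Big(\int_0^t\varphi\,ds\Big)^{1/2}+CN^2\varepsilon^{3/2}.$$

Since $N^2\varepsilon^{3/2}=o(\varepsilon)$, Itô's formula and (A2) yield

$$\varphi(t)\le C\int_0^t\varphi\,ds+C\varepsilon\sup_s\varphi(s)^{1/2}+o(\varepsilon).$$

Gronwall's lemma and Young's inequality prove (4.15). Then (2.5) and (2.6) follow from Proposition 4.1 and Lemma 4.4. Taking $\lambda=\delta_t$ gives the limit of the second moments.

Finally, $\|Z\|^2=\int_0^T\int_0^t\mathbb E|J_{t,s}\sigma_s|^2ds\,dt$. If this vanishes, then $\sigma=0$ by Lemma 3.3(c). The converse is clear. ∎

### 4.5 Proof of Theorem 2.3

By Theorem 2.2, the finite-dimensional distributions converge jointly with $W$. It therefore suffices to prove that $Z^\varepsilon$ is equicontinuous in probability in $V_1^*$.

By (4.15), (4.17) and (4.18), we have $f(z^\varepsilon,Y^\varepsilon)-\bar f(\bar z)=\Xi^\varepsilon+\sqrt\varepsilon\,\xi^\varepsilon$ with $\|\xi^\varepsilon\|\le C$. Thus

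$$Z^\varepsilon_t=\int_0^t\Big(\frac{A_1(z^\varepsilon_s)-A_1(\bar z_s)}{\sqrt\varepsilon}+\xi^\varepsilon_s\Big)ds+\int_0^t\frac{B_1(z^\varepsilon_s)-B_1(\bar z_s)}{\sqrt\varepsilon}\,dW_s+\frac1{\sqrt\varepsilon}\int_0^t\Xi^\varepsilon_s\,ds.$$

Itô's formula for $|X^\varepsilon-\bar X|^2$, and Lemma 4.1(b) with $\zeta=\Xi^\varepsilon$ and $N\to\infty$, give

$$-\mathbb E\int_0^T\langle A_1(z^\varepsilon_s)-A_1(\bar z_s),X^\varepsilon_s-\bar X_s\rangle ds\le C\varepsilon.$$

By (A3), $X^\varepsilon$ is bounded in $L^\alpha(dt\otimes\mathbb P;V_1)$. So (A5) and Hölder's inequality bound the first integrand in $L^{\alpha/(\alpha-1)}(dt\otimes\mathbb P;V_1^*)$. This settles the first term.

The second integrand has uniformly integrable squared norm. By Doob's inequality we may truncate it with a uniformly small error. Kolmogorov's criterion then applies.

For the third term we claim that every profile $\Xi'$ satisfies

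$$\Big\|\sup_t\Big|\int_0^t\Xi'^{\,\varepsilon}_s\,ds\Big|\Big\|_2\le C\sqrt\varepsilon\,[\Xi'].$$

Extend $\Xi'$ by zero after $T$, and let $F_i$ be the integral over $[(i-1)\varepsilon,i\varepsilon]$. Write

$$F_i=\sum_{j\ge0}\Big(\mathbb E[F_i\mid\mathscr G_{(i-j)\varepsilon}]-\mathbb E[F_i\mid\mathscr G_{(i-j-1)\varepsilon}]\Big).$$

For fixed $j$, these terms are martingale differences in $i$, with total second moment at most $\varepsilon\,\mathfrak m_{(j-1)^+}(\Xi')^2$. Apply Doob's inequality and sum over $j$. The incomplete interval contributes at most $\sqrt\varepsilon\,\mathfrak m_0(\Xi')$, which proves the claim.

By Lemma 4.2 we may now replace $\Xi$ by an elementary profile $b\Gamma$. For this profile, (4.7) gives $\mathbb E|\varepsilon^{-1/2}\int_s^tb\Gamma^\varepsilon dr|^4\le C_\Gamma|t-s|^2$. Kolmogorov's criterion completes the proof. ∎

### 4.6 Proof of Proposition 2.1

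In case (i), $\Lambda(\cdot,\mu)=0$. In the other two cases put $\Theta_\mu(u,v)=(f,G,B_2)(u,\mu,v)$.

**Step 1.** Fix $z=(u,\mu)$, and suppose that $\Theta_\mu$ is almost surely Gâteaux differentiable at $(u,\eta^z)$. We show that $\Lambda(\cdot,\mu)$ is Gâteaux differentiable at the constant path $u$.

Let $\phi$ be bounded and vanish on $(-\infty,-K)$. Solve the linear equation

$$d\mathsf y_s=\big[\mathcal A\mathsf y_s+G'(z,\eta^z_s)(\phi_s,\mathsf y_s)\big]ds+B_2'(z,\eta^z_s)(\phi_s,\mathsf y_s)\,dw_s,\qquad\mathsf y_{-K}=0.$$

Its solution is linear in $\phi$. By dominated convergence, $\eta^z_s+h\mathsf y_s$ solves (2.1) with input $(u+h\phi,\mu)$, up to errors in the coefficients that are $o(h)$ in $L^2(ds\otimes\mathbb P)$. Itô's formula gives

$$\eta^{(u+h\phi,\mu)}=\eta^z+h\mathsf y_0+o(h)\quad\text{in }L^2.$$

Hence the map $P(\phi)=\mathbb E_wf(\phi(0),\mu,\eta^{(\phi,\mu)})$ has a linear derivative at $u$ along a dense subspace of $\mathcal K$. Being Lipschitz, it is Gâteaux differentiable at $u$. So is $\Lambda(\phi,\mu)=P(\phi)-P(\phi(0))$. This proves (ii).

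**Step 2.** For (iii), fix $t$, put $\Theta=\Theta_{\bar\mu_t}$, and regard $F=(\bar X_t,\eta^{\bar z_t})$ as a functional of $(W,w)$. Identity (3.2) for the frozen equation, together with (H2), gives

$$\|\eta^z(w^\theta)-\eta^z(w)\|_2\le C|\theta|(1+|z|).$$

By (4.3) and the proof of Lemma 3.1, the variables $\eta^z$, $F$ and $\Theta(F)$ belong to $\mathbb D^{1,2}$.

Given a Cameron-Martin vector $k$, every element of $\mathbb D^{1,2}$ has a version that is locally absolutely continuous on lines parallel to $k$, with derivative given by $D$ [2, Chapter 5]. Apply this to $(F,\Theta(F))$. By Fubini's theorem and quasi-invariance, this version is differentiable in the direction $k$ at almost every point. On almost every line its second component is $\Theta$ of the first, by continuity. Since $\Theta$ is Lipschitz, we get, almost surely,

$$\Theta(F+hDF[k])-\Theta(F)=h\,D(\Theta(F))[k]+o(h).$$

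By separability and the Lipschitz property, this holds for all $k$ simultaneously. Thus $\Theta$ is Gâteaux differentiable at $F$ along $\overline{\operatorname{Ran}}\,DF$.

**Step 3.** It remains to show that $DF$ has dense range for a.e. $(t,\omega)$. Lemma 3.3(c) gives this for $D\bar X_t$.

The proof of that inclusion used only Lemma 3.3(a) and estimate (3.4) for deterministic $k$. Both hold for the stationary solution $(\eta^z_s)_{0\le s\le1}$. The proof of Lemma 3.3(a) is unchanged. For (3.4), take $k$ bounded and supported in $[0,1]$. Shifting $w$ by $hk$ adds the drift $hB_2k$, so monotonicity gives, for $|h|\le1$,

$$\|\eta^z_r(w+hk)-\eta^z_r(w)\|_2\le|h|\int_0^re^{C_k(r-s)}\|B_2(z,\eta^z_s)k_s\|_2\,ds,$$

where $C_k$ depends only on the bound of $k$. Divide by $|h|$ and use Fatou's lemma.

Therefore $D\eta^z_r$ almost surely has dense range for a.e. $r$, and by stationarity also for $r=0$. Differentiating $F$ in the directions of $w$ shows that $\overline{\operatorname{Ran}}\,DF\supset\{0\}\times H_2$. Differentiating in the directions of $W$ then gives all of $H_1\times H_2$. So Step 1 applies at $z=\bar z_t$ for a.e. $(t,\omega)$. ∎

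## 5 Application to Examples

Let $\mathcal O\subset\mathbb R^d$ be a smooth bounded domain, and let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$. In the first two examples,

$$V_2=W_0^{1,2}(\mathcal O),\qquad H_2=L^2(\mathcal O),\qquad A_2(z,v)=\Delta v+G(z,v).$$

**Hypothesis 5.1.** The maps $f,G,B_1,B_2$ are Lipschitz. The Lipschitz constants $L_G$ and $L$ of $G$ and $B_2$ in $v$ satisfy $2(\lambda_1-L_G)>L^2$. In addition, one of the following holds:

1. $B_1$ and $B_2$ have dense range at every point.
2. (R) holds, and $f,G,B_2$ are Gâteaux differentiable in $(u,v)$.

This implies Hypothesis 2.2 and, by Proposition 2.1, Hypothesis 2.3.

### 5.1 Slow-fast McKean-Vlasov stochastic porous media equation

Let $r\ge2$, $V_1=L^r(\mathcal O)$, $H_1=(W_0^{1,2}(\mathcal O))^*$ and $A_1(u)=\Delta\Psi(u)$. Assume that $\Psi:\mathbb R\to\mathbb R$ is nondecreasing and

$$s\Psi(s)\ge c|s|^r-C,\qquad|\Psi(s)-\Psi(s')|\le C(1+|s|+|s'|)^{r-2}|s-s'|.$$

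This includes the porous media nonlinearity $\Psi(s)=|s|^{r-2}s$. With $r=2$ it includes the two-phase Stefan problem, $\Psi(s)=\min(s,0)+(s-1)^+$, which is flat on an interval and has corners.

**Theorem 5.1.** *Under Hypothesis 5.1, the conclusions of Theorems 2.2 and 2.3 hold for all $x\in H_1$ and $y\in H_2$.*

*Proof.* Conditions (A1)–(A4) are standard [14, Section 4.1]. For (A5), note that $\|A_1(u)-A_1(u')\|_{V_1^*}=\|\Psi(u)-\Psi(u')\|_{L^{r/(r-1)}}$. Then apply Hölder's inequality to

$$|\Psi(s)-\Psi(s')|^2\le C(1+|s|+|s'|)^{r-2}\big(\Psi(s)-\Psi(s')\big)(s-s').\qquad∎$$

### 5.2 Slow-fast McKean-Vlasov stochastic $p$-Laplace equation

Let $p\ge2$, $V_1=W_0^{1,p}(\mathcal O)$, $H_1=L^2(\mathcal O)$ and $A_1(u)=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.

**Theorem 5.2.** *Under Hypothesis 5.1, the conclusions of Theorems 2.2 and 2.3 hold for all $x,y\in L^2(\mathcal O)$.*

*Proof.* Conditions (A1)–(A4) are verified in [14, Example 4.1.9]. The eigenvalues of the derivative of $j(\xi)=|\xi|^{p-2}\xi$ lie in $[0,(p-1)|\xi|^{p-2}]$, and this derivative is symmetric. Hence

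$$|j(\xi)-j(\xi')|^2\le(p-1)(|\xi|+|\xi'|)^{p-2}\big(j(\xi)-j(\xi')\big)\cdot(\xi-\xi').$$

Hölder's inequality gives (A5). ∎

### 5.3 Slow-fast McKean-Vlasov SDEs

Take $V_i=H_i=U_i=\mathbb R^{d_i}$ and $A_1=0$. Proposition 2.1(iii) and Theorem 2.3 give a central limit theorem with no differentiability assumption.

**Theorem 5.3.** *Suppose that $f,A_2,B_1,B_2$ are Lipschitz, that (H2) holds with $2\kappa>L^2$, and that $B_1,B_2$ are invertible at every point. Then $Z^\varepsilon\to Z$ in law in $C([0,T];\mathbb R^{d_1})$.*

We finish by showing that neither part of Hypothesis 2.3 can be removed.

**Proposition 5.1.** *There are scalar systems satisfying Hypotheses 2.1 and 2.2, and either prescribed one of (R) and (D), for which $Z^\varepsilon_t$ has no limit in law for any $t>0$.*

*Proof.* Let $\psi(u)=|u|\sin\log\log(e+1/|u|)$, with $\psi(0)=0$, and put $\psi_\varepsilon(u)=\psi(\sqrt\varepsilon u)/\sqrt\varepsilon$. These functions are $2$-Lipschitz. For each $c\in[-1,1]$ there is a sequence $\varepsilon\to0$ along which $\psi_\varepsilon(u)\to c|u|$ for all $u$. Take $x=y=0$.

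First consider

$$dX=(\psi(X)+Y)\,dt,\qquad dY=-\varepsilon^{-1}Y\,dt+\varepsilon^{-1/2}dW^2.$$

Condition (D) holds, $\bar X=0$, and $Z^\varepsilon_t=\int_0^t\psi_\varepsilon(Z^\varepsilon_s)\,ds+W^2_t-\sqrt\varepsilon\,Y_t$. Along the chosen sequence, $Z^\varepsilon_t$ converges in $L^2$ to the solution of $dZ=c|Z|\,dt+dW^2$. Its mean has the sign of $c$, so the limit depends on the sequence.

Next consider

$$dX=\psi(X-Y)\,dt+dW^1,\qquad dY=\varepsilon^{-1}(X-Y)\,dt.$$

Condition (R) holds and $\bar X=W^1$. The process $Q_s=\varepsilon^{-1/2}(X-Y)_{\varepsilon s}$ solves $dQ=(-Q+\varepsilon\psi_\varepsilon(Q))\,ds+d\hat W$ for a Brownian motion $\hat W$. It is therefore within $O(\varepsilon)$ in $L^2$ of an Ornstein-Uhlenbeck process, uniformly in $s$.

Hence $Z^\varepsilon_t=\int_0^t\psi_\varepsilon(Q_{s/\varepsilon})\,ds$ is bounded in $L^2$. Along the chosen sequence its mean tends to $ct\,\mathbb E|N(0,\tfrac12)|$. Since this depends on $c$, there is no limit in law. ∎
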